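\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
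\newcommand{\sP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lara}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Higher direct images of Nakano semi-positive sheaves]
{Positivity of higher direct images for singular Nakano semi-positive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that singular Nakano semi-positivity is preserved by all higher direct images under proper K\"ahler morphisms.
The twisting sheaf may have any rank, and its metric may have arbitrary singularities.
The higher direct images are torsion-free, and their Hodge metrics are Nakano and Griffiths semi-positive and have the minimal extension property.
The main step is a Bochner--Kodaira inequality for singular metrics on vector bundles, which we deduce from the local optimal $L^2$-estimate for $\dbar$ in degree one.
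\end{abstract}

\maketitle

\section{Introduction}

Direct images of adjoint bundles tend to be at least as positive as the twisting bundle.
This principle originates in Hodge theory \cite{Gri70,Fuj78}, and Koll\'ar \cite{Kol86} extended it to higher direct images.
For a smooth proper K\"ahler morphism $f:X\to Y$ and a smooth Nakano semi-positive bundle $(E,h)$, the bundle $R^qf_*(K_{X/Y}\otimes E)$ is Nakano semi-positive.
This is due to Berndtsson \cite{Ber09} for $q=0$ and line bundles, and to Mourougane and Takayama \cite{MT08} in general.
Singular fibers were treated in \cite{MT09,Tak24}.

A singular metric on a vector bundle need not have a curvature current \cite{Rau15}, so its Nakano semi-positivity is defined through optimal $L^2$-estimates for $\dbar$ \cite{DNWZ23,Ina22}.
Let $(L,h)$ be a pseudo-effective line bundle.
The $L^2$-metric on $f_*(K_{X/Y}\otimes L\otimes\mathscr I(h))$ is Griffiths semi-positive by \cite{PT18,HPS18} and Nakano semi-positive by \cite{IMW24}.
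Watanabe \cite{Wat26} proved both properties, and the minimal extension property, for $R^qf_*(K_{X/Y}\otimes L\otimes\mathscr I(h))$ when $f$ is smooth and $h$ has analytic singularities.
Qing, Zhou and Zhu \cite[Theorem 1.6]{QZZ26} have since obtained these three properties for every pseudo-effective line bundle and every proper fibration with K\"ahler total space.
Theirs is the strongest result known to us.
For related work in higher rank, with metrics that are smooth on a Zariski open set, see \cite{SZ21,SY23,Zha24}.

The conclusion of \cite{Wat26,QZZ26} concerns a singular metric on a sheaf of any rank, but the hypothesis concerns a line bundle.
The proofs resolve or regularize the weight of $h$, and neither operation is available for a general singular Nakano semi-positive metric (see \cite{IM24}).
We show that the hypothesis can be given the same form as the conclusion.
In fact less is needed.
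We call $h$ \emph{weakly Nakano semi-positive} if, roughly speaking, the optimal estimate holds for smooth data of degree one on small generic balls (Definition \ref{def:pos}).
Pseudo-effective line bundles have this property, and so do the Nakano semi-positive metrics of \cite{Ina22,IM24,IMW24}.
We write $\cE(h)$ for the sheaf of locally square-integrable holomorphic sections.

\begin{mainthm}
Let $f:X\to Y$ be a proper surjective K\"ahler morphism between connected complex manifolds.
Let $\cE$ be a torsion-free coherent sheaf on $X$ with a weakly Nakano semi-positive singular Hermitian metric $h$.
Then, for every $q\geq0$,
\[
\cF:=R^qf_*(K_{X/Y}\otimes\cE(h))
\]
is a torsion-free coherent sheaf, and its Hodge metric $g$ has the following properties:
\begin{itemize}
\item The metric $g$ is Nakano semi-positive. Moreover, the optimal estimate holds in all degrees on every open subset of $Y$ that carries a complete K\"ahler metric.
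\item The metric $g$ agrees almost everywhere with a unique Griffiths semi-positive metric $\widetilde g$, and $\widetilde g$ has the minimal extension property at every point where $\cF$ is locally free.
\item The sheaf $\cF$ is determined by its metric: $\cF(g)=\cF$.
\end{itemize}
\end{mainthm}

Thus the theorem can be applied again to $(\cF,g)$.
For a line bundle it gives \cite[Theorem 1.6]{QZZ26}.
Applied to a log resolution, it gives the positivity assertions of \cite{Wat26}.
It does not give the curvature formula proved there, and generic smoothness of $g$ fails in our generality, as $f=\mathrm{id}$ shows.
The K\"ahler hypothesis cannot be dropped, since $f_*K_{X/\mathbb P^1}=\cO(-2)$ for the twistor family of a flat four-torus.

The proof rests on the following result, in which $N=\dim X$.
Admissibility is a mild regularity condition that all Griffiths semi-positive metrics satisfy, and $\sD^q(M)$ is the space of compactly supported $(N,q)$-forms in $\Dom\dbar\cap\Dom\dbar^*$.

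\begin{theorem}\label{thm:equiv}
For an admissible metric $h$ on a torsion-free coherent sheaf $\cE$ on $X$, the following are equivalent.
\begin{itemize}
\item[(1)] The metric $h$ is weakly Nakano semi-positive.
\item[(2)] The metric $h$ is Nakano semi-positive.
\item[(3)] For every open set $M\subset X$, every K\"ahler form $\omega$ and smooth real function $\psi$ on $M$, and every $\alpha\in\sD^q(M)$, the derivative $\nabla^{0,1}\alpha$ is square-integrable and
\begin{equation}\label{eq:bochner}
\|\nabla^{0,1}\alpha\|_\psi^2+([\idd\psi,\Lambda_\omega]\alpha,\alpha)_\psi\leq\|\dbar\alpha\|_\psi^2+\|\dbar^*_\psi\alpha\|_\psi^2 .
\end{equation}
\item[(4)] The optimal estimate holds for $(M,\omega,\psi)$ whenever $M\subset X$ carries a complete K\"ahler metric, $\omega$ is any K\"ahler form on $M$, and $\psi$ is smooth and plurisubharmonic.
\end{itemize}
In this case $h$ agrees almost everywhere with a unique Griffiths semi-positive metric.
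\end{theorem}

In particular, the local and global notions distinguished in \cite{IM24,IMW24} coincide, and the estimate for $(N,1)$-forms implies those for all $(N,q)$-forms.
The last assertion is known, under slightly different hypotheses, from \cite{Liu26,Mat26}.
We also obtain the hard Lefschetz, decomposition and vanishing theorems for these metrics (Corollary \ref{cor:package}).

Our approach has three parts.
In \S\ref{sec:bochner} we recover \eqref{eq:bochner} from local estimates by testing against Gaussian weights.
The gradient term comes from a self-improvement argument modelled on that of Bakry \cite{Bak85}, as used on metric measure spaces in \cite{Sav14,Gig18}.
In \S\ref{sec:degree} we pass from degree one to all degrees.
Convolution does not preserve Nakano semi-positivity \cite{LXYZ26}, so we approximate $h$ instead by smooth Nakano semi-positive bundles of \emph{infinite} rank, namely the Bergman bundles of \cite{Ber09}.
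Convergence follows from a Muckenhoupt-type bound for $h$.
Finally, in \S\S\ref{sec:harmonic}--\ref{sec:hodge}, inequality \eqref{eq:bochner} lets us extend the harmonic theory of Takegoshi \cite{Tak95} and Qing--Zhou \cite{QZ26} to $(\cE,h)$.
As in \cite{IMW24,QZZ26}, we then solve $\dbar$-equations on $Y$ by lifting them to $X$.
By Theorem \ref{thm:equiv}, this has to be done only in degree one.

\section{Preliminaries}

\subsection{Set-up}

We use two settings.

\medskip\noindent
\textbf{(I) The absolute setting.}
Let $X$ be a connected complex manifold of dimension $N$, and $\cE$ a torsion-free coherent sheaf of rank $r$.
Let $X^\circ$ be its locally free locus and $E:=\cE|_{X^\circ}$.
A singular Hermitian metric $h$ on $\cE$ is a measurable family of Hermitian forms on $E$ that is finite and positive definite almost everywhere.
Derivatives of $E$-valued forms are taken in the sense of distributions on $X^\circ$, while compact supports and local integrability refer to $X$.
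For $V\subset X$ open, $\cE(h)(V)$ is the space of holomorphic sections of $E$ on $V\cap X^\circ$ that are locally square-integrable on $V$.

\medskip\noindent
\textbf{(II) The relative setting.}
In addition, $f:X\to Y$ is a proper surjective holomorphic map to a complex manifold of dimension $m$, and $X_U:=f^{-1}(U)$.
We fix a relative K\"ahler form $\omega_f$.
This is a closed real $(1,1)$-form on $X$ such that, whenever $U$ is relatively compact in a chart with coordinates $t$, the form $\omega_f+cf^*\idd|t|^2$ is K\"ahler near $\overline{X_U}$ for large $c$.
We usually omit $f^*$.

\subsection{Notation}

We put $c_d=i^{d^2}$ and $d\lambda=c_d\,dz\wedge d\bar z$ on $\C^d$, and write $\av_\Omega$ for the mean value over $\Omega$.
The Euclidean balls are $\B(y,\delta)$ and $\B=\B(0,1)$.
A \emph{coordinate ball} is the image of $\B$ under a chart defined near $\overline\B$.
We abbreviate plurisubharmonic to psh.

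Let $\omega$ be a K\"ahler form.
We write $\lara{\cdot}{\cdot}$ and $(\cdot,\cdot)$ for the pointwise and $L^2$ inner products defined by $h$ and $\omega$.
A subscript $\psi$ means that $h$ is replaced by $he^{-\psi}$.
At the center of normal coordinates put $e_j=d\bar z_j\wedge\bullet$.
For a smooth function $a$, define operators on $(N,q)$-forms by
\[
\iota_a:=(\dbar\bar a\wedge\bullet)^*=\sum_ja_je_j^*,\qquad B_a:=[\idd a,\Lambda_\omega]=\sum_{j,k}a_{j\bar k}\,e_ke_j^* .
\]
Similarly $B_\theta=[\theta,\Lambda_\omega]$ for a $(1,1)$-form $\theta$.
If $\theta\geq0$, then $\lara{B_\theta^{-1}v}{v}$ denotes the least $C\in[0,\infty]$ such that $|\lara{v}{\alpha}|^2\leq C\lara{B_\theta\alpha}{\alpha}$ for all $\alpha$.

The Levi-Civita connection and the holomorphic structure of $E$ define an operator $\nabla^{0,1}$ on $E$-valued forms, which does not involve $h$.
Put $\omega^{[q]}=\omega^q/q!$.
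Every $(N,q)$-form is $\alpha=\omega^{[q]}\wedge\gamma$ for a unique $(N-q,0)$-form $\gamma$, and
\begin{equation}\label{eq:star}
\begin{gathered}
|\alpha|=|\gamma|,\qquad|\nabla^{0,1}\alpha|=|\dbar\gamma|,\qquad|\iota_a\alpha|=|\partial a\wedge\gamma|,\\
\lara{\alpha'}{\alpha}\,dV_\omega=c_{N-q}\,\alpha'\wedge h\overline\gamma .
\end{gathered}
\end{equation}

\subsection{Positivity of singular Hermitian metrics}

Let $M\subset X$ be open, with a K\"ahler form $\omega$ and a smooth psh function $\psi$.
We say that \emph{the optimal estimate holds for} $(M,\omega,\psi)$ if, for every $q\geq1$, every $\dbar$-closed $E$-valued $(N,q)$-form $v$ on $M$ with $\|v\|_\psi<\infty$ can be written as $v=\dbar u$ with
\[
\|u\|_\psi^2\leq\int_M\lara{B_\psi^{-1}v}{v}e^{-\psi}dV_\omega ,
\]
provided that the right-hand side is finite.

\begin{definition}[{cf.\ \cite{HPS18,DNWZ23,Ina22}}]\label{def:pos}
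The metric $h$ is
\begin{itemize}
\item \emph{Griffiths semi-positive} if $\log|\xi|_{h^*}$ is psh for all local holomorphic sections $\xi$ of $E^*$;
\item \emph{Nakano semi-positive} if the optimal estimate holds for $(M,\omega,\psi)$ whenever $M\subset X^\circ$ is a Stein coordinate neighborhood and $\psi$ is strictly psh;
\item \emph{admissible} if $h^*$ is locally essentially bounded on $X^\circ$, and $h$ is locally integrable outside a nowhere dense analytic subset of $X^\circ$;
\item \emph{weakly Nakano semi-positive} if it is admissible and every point outside a nowhere dense analytic subset of $X^\circ$ has a neighborhood $W$, on which $h$ is integrable, with the following property.
For every coordinate ball $\Omega\Subset W$, every smooth strictly psh function $\psi$ near $\overline\Omega$, and every $u\in C^\infty(\Omega,E)$ with $u,\dbar u\in L^2(h)$,
\begin{equation}\label{eq:H}
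\inf_{s\in H^0(\Omega,E)}\int_\Omega|u-s|_h^2e^{-\psi}d\lambda\leq\int_\Omega|\dbar u|^2_{h,\idd\psi}\,e^{-\psi}d\lambda .
\end{equation}
\end{itemize}
It has the \emph{minimal extension property} at $x\in X^\circ$ if, for every holomorphic embedding $\B\hookrightarrow X$ with $0\mapsto x$ and every $v\in E_x$ with $|v|_h=1$, there is $s\in H^0(\B,\cE)$ with $s(0)=v$ and $\av_\B|s|_h^2\leq1$.
\end{definition}

Suppose that $h$ is Griffiths semi-positive.
In a local frame $h^*$ is bounded, $\varphi:=\log\det h^*$ is psh \cite{Rau15}, and $h\leq Ce^{-\varphi}$.
Let $\nu$ be the Lelong number, normalized by $\nu(\log|z|,0)=1$.
The set $\{x:\nu(\varphi,x)\geq1\}$ is analytic by Siu's theorem, and $e^{-\varphi}$ is locally integrable outside it by Skoda's theorem (see \cite{Dem-book}).
Hence $h$ is admissible.

Inequality \eqref{eq:H} is the optimal estimate for the single $(N,1)$-form $\dbar(u\,dz)$.
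So an admissible metric that is locally Nakano semi-positive is weakly Nakano semi-positive.
By \cite[Theorem 1.1]{Mat26}, a Nakano semi-positive metric with $h^*\in L^1_{\mathrm{loc}}$ agrees almost everywhere with a Griffiths semi-positive one, so it is automatically admissible.
We use \cite{Mat26} only for this comparison of definitions.

\begin{remark}
One may instead require \eqref{eq:H} only for compactly supported $u$, as in \cite{DNWZ23}, but for all smooth strictly psh $\psi$ on $\Omega$.
This implies our condition.
Indeed, $\psi_\eps=\psi-\eps\log(1-|z|^2)$ is the potential of a complete metric, so cut-offs of $u$ give \eqref{eq:H} for $\psi_\eps$.
Then let $\eps\to0$ and use Montel's theorem.
\end{remark}

\subsection{The $L^2$-complex}

From now on $h$ is admissible.
Square-integrable forms then have $L^2_{\mathrm{loc}}$ coefficients on $X^\circ$, so the maximal operator $\dbar$ on $L^2$ forms is closed.
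It is densely defined, because its domain contains the test forms supported where $h$ is locally integrable.
Let $\dbar^*$ be its Hilbert adjoint.
The space $\sD^q(M)$ is a module over $C^\infty(M)$.
It does not change when $h$ is multiplied by a smooth positive function, and
\begin{equation}\label{eq:leibniz}
\dbar^*(a\alpha)=a\,\dbar^*\alpha-\iota_a\alpha,\qquad\dbar^*_\psi\alpha=\dbar^*\alpha+\iota_\psi\alpha\qquad(\alpha\in\sD^q(M)).
\end{equation}

We use two results of Demailly \cite[Th\'eor\`eme 1.5 and Lemme 6.9]{Dem82}.
If $\Sigma$ is a nowhere dense analytic set and $\Omega$ is a coordinate ball, then $\Omega\setminus\Sigma$ carries a complete K\"ahler metric.
An equation $\dbar u=v$ between forms with $L^2_{\mathrm{loc}}$ coefficients extends across $\Sigma$.

\begin{lemma}[{cf.\ \cite[Chapter VIII, \S\S4 and 6]{Dem-book}}]\label{lem:exist}
Let $M\subset X$ carry a complete K\"ahler metric, let $\theta\geq0$ be a smooth $(1,1)$-form, and let $q\geq1$.
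Assume that
\[
(B_\theta\alpha,\alpha)\leq\|\dbar\alpha\|^2+\|\dbar^*\alpha\|^2\qquad(\alpha\in\sD^q(M))
\]
for every K\"ahler form on $M$.
Then, for any K\"ahler form $\omega$, every closed $L^2$ form $v$ of type $(N,q)$ with $I:=\int_M\lara{B_\theta^{-1}v}{v}dV_\omega<\infty$ is $\dbar u$ for some $u$ with $\|u\|^2\leq I$.
\end{lemma}

\begin{proof}
If $\omega$ is complete, cut-off functions with small gradient extend the assumed inequality to $\Dom\dbar\cap\Dom\dbar^*$.
Let $\alpha\in\Dom\dbar^*$ have projection $\alpha_1$ on $\Ker\dbar$.
Then $|(v,\alpha)|^2=|(v,\alpha_1)|^2\leq I\|\dbar^*\alpha\|^2$, and Riesz's theorem gives $u$.
In general, apply this to $\omega+\eps\widehat\omega$ with $\widehat\omega$ complete.
For $(N,q)$-forms, the densities $|v|^2dV$ and $\lara{B_\theta^{-1}v}{v}dV$ do not increase when the K\"ahler form increases \cite[Lemme 3.2]{Dem82}.
A weak limit of the solutions as $\eps\to0$ is therefore the required $u$.
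\end{proof}

\section{The Bochner--Kodaira inequality}\label{sec:bochner}

We work in setting (I).
Say that $h$ satisfies (L) at $x\in X$ if $x$ has a neighborhood $W$ such that the optimal estimate holds for $(\Omega,\omega,\psi)$ whenever $\Omega\Subset W$ is a coordinate ball, $\omega$ is K\"ahler near $\overline\Omega$, and $\psi$ is smooth and strictly psh near $\overline\Omega$.

\begin{proposition}\label{prop:bochner}
If $h$ satisfies \textup{(L)} at every point, then Theorem \textup{\ref{thm:equiv}(3)} holds.
\end{proposition}

For $q=0$ inequality \eqref{eq:bochner} is an equality, so fix $M$, $\omega$ and $q\geq1$.
For $\alpha,\beta\in\sD^q(M)$ and a smooth real function $\phi$, put
\begin{align*}
\mu(\alpha,\beta;\phi):={}&(\phi\,\dbar\alpha,\dbar\beta)+(\phi\,\dbar^*\alpha,\dbar^*\beta)\\
&-(\iota_\phi\alpha,\dbar^*\beta)-(\dbar^*\alpha,\iota_\phi\beta)+(B_\phi\alpha,\beta).
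\end{align*}
This expression comes from Siu's $\partial\dbar$-Bochner--Kodaira formula \cite{Siu82}.
It is Hermitian in $(\alpha,\beta)$, it is \emph{linear} in $\phi$, and it depends only on $\alpha$ and $\beta$ near the support of $\phi$.
By \eqref{eq:leibniz},
\begin{equation}\label{eq:muexp}
\mu(\alpha,\alpha;e^{-\psi})=\|\dbar\alpha\|_\psi^2+\|\dbar^*_\psi\alpha\|_\psi^2-(B_\psi\alpha,\alpha)_\psi .
\end{equation}

\subsection{Positivity of $\mu$}

\begin{lemma}\label{lem:mupos}
Under the assumption of Proposition \textup{\ref{prop:bochner}}, $\mu(\alpha,\alpha;\phi)\geq0$ for all $\phi\geq0$.
\end{lemma}

\begin{proof}
By a partition of unity and a cut-off, we may assume that $\phi$ and $\alpha$ are supported in a small ball $\Omega$ as in (L), with $\omega=\idd\rho$ near $\overline\Omega$.

First let $\psi$ satisfy $\idd\psi=k\omega$ with $k>0$, so that $B_\psi=kq$ in degree $q$.
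In $L^2(\Omega,he^{-\psi})$ write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1\in\Ker\dbar$ and $\alpha_2\perp\Ker\dbar$.
By (L) we have $\alpha_1=\dbar u$ with $kq\|u\|_\psi^2\leq\|\alpha_1\|^2_\psi$.
Since $\|\alpha_1\|_\psi^2=(\dbar^*_\psi\alpha,u)_\psi$, this gives $kq\|\alpha_1\|_\psi^2\leq\|\dbar_\psi^*\alpha\|_\psi^2$.
The form $\alpha_2$ is the minimal solution of $\dbar\alpha_2=\dbar\alpha$, so (L) in degree $q+1$ gives $k(q+1)\|\alpha_2\|_\psi^2\leq\|\dbar\alpha\|_\psi^2$.
(If $q=N$, then $\alpha_2=0$.)
By \eqref{eq:muexp}, $\mu(\alpha,\alpha;e^{-\psi})\geq0$.

For $x\in\Omega$, subtract from $\rho$ the pluriharmonic part of its Taylor polynomial of order two at $x$, and call the result $\rho_x$.
Taylor's formula gives $\rho_x(z)=R(x,z)[z-x]$, where $R(x,z)$ is a real quadratic form depending smoothly on $(x,z)$, and $R(z,z)[\zeta]=\sum\rho_{j\bar l}(z)\zeta_j\bar\zeta_l$.
As $\Omega$ is small, $R$ is uniformly positive definite.
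For $0\leq\chi\in C_c^\infty(\Omega)$ put
\begin{align*}
\phi_k(z)&:=k^N\int\chi(x)e^{-k\rho_x(z)}d\lambda(x)\\
&\phantom{:}=\int\chi\big(z-\zeta/\sqrt k\big)\,e^{-R(z-\zeta/\sqrt k,\,z)[\zeta]}\,d\lambda(\zeta).
\end{align*}
The first expression and linearity give $\mu(\alpha,\alpha;\phi_k)\geq0$.
The second shows that $\phi_k\to\kappa\chi$ in $C^2$, where $\kappa(z)=\int e^{-R(z,z)[\zeta]}d\lambda(\zeta)$ is smooth and positive.
Taking $\chi=\phi/\kappa$ proves the lemma.
\end{proof}

\subsection{The gradient term}

\begin{proof}[Proof of Proposition \ref{prop:bochner}]
For a smooth real function $a$, put
\[
\ell_a(\alpha,\beta):=(\alpha,\iota_a\dbar\beta-B_a\beta)+(\dbar^*\alpha,\iota_a\beta).
\]
We need two identities, valid for smooth real $a,b,\phi$:
\begin{align}
\mu(a\alpha,\beta;\phi)-\mu(\alpha,\beta;a\phi)&=\ell_a(\phi\alpha,\beta),\label{eq:id1}\\
\ell_a(\alpha,b\beta)-\ell_a(b\alpha,\beta)&=(\dbar a\otimes\alpha,\dbar b\otimes\beta).\label{eq:id2}
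\end{align}
To check \eqref{eq:id1}, use \eqref{eq:leibniz} and
\[
(B_{a\phi}\alpha,\beta)=((aB_\phi+\phi B_a)\alpha,\beta)+(\iota_a\alpha,\iota_\phi\beta)+(\iota_\phi\alpha,\iota_a\beta).
\]
The terms that do not cancel on the left are
\[
(\phi\,\dbar a\wedge\alpha,\dbar\beta)+(\phi\,\dbar^*\alpha-\iota_\phi\alpha,\iota_a\beta)-(\phi B_a\alpha,\beta),
\]
and their sum is $\ell_a(\phi\alpha,\beta)$.
The left side of \eqref{eq:id2} is $(\alpha,\iota_a(\dbar b\wedge\beta)+\dbar b\wedge\iota_a\beta)$, and $e_j^*e_k+e_ke_j^*=\delta_{jk}$ gives the result.

Now fix $\phi=e^{-\psi}$.
By Lemma \ref{lem:mupos} and polarization, each $\mu(\alpha,\beta;\cdot)$ is a complex measure with compact support.
For $\alpha_1,\dots,\alpha_l\in\sD^q(M)$, the matrix of the densities of $\mu(\alpha_i,\alpha_j;\cdot)$ with respect to $\sum_i\mu(\alpha_i,\alpha_i;\cdot)$ is positive semi-definite almost everywhere.
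Hence
\[
[a\otimes\alpha,\,b\otimes\beta]:=\mu(\alpha,\beta;ab\phi)
\]
is a positive semi-definite Hermitian form on $C^\infty(M,\mathbb R)\otimes_{\mathbb R}\sD^q(M)$.
Put $\delta(a,\alpha):=1\otimes a\alpha-a\otimes\alpha$.
Identity \eqref{eq:id1} says that $[\delta(a,\alpha),b\otimes\beta]=\ell_a(b\phi\alpha,\beta)$.
Then \eqref{eq:id2} gives
\[
[\delta(a,\alpha),\delta(b,\beta)]=(\dbar a\otimes\alpha,\dbar b\otimes\beta)_\psi .
\]
The Cauchy--Schwarz inequality for $\sum_i\delta(a_i,\alpha_i)$ and $1\otimes\beta$ thus reads
\[
\Big|\sum_i\ell_{a_i}(\phi\alpha_i,\beta)\Big|^2\leq\mu(\beta,\beta;\phi)\,\Big\|\sum_i\dbar a_i\otimes\alpha_i\Big\|_\psi^2 .
\]
Fix $\beta$.
By Riesz's theorem there is a section $T=\sum d\bar z_j\otimes T_j$ of $\Lambda^{0,1}\otimes\Lambda^{N,q}\otimes E$ with $\|T\|_\psi^2\leq\mu(\beta,\beta;\phi)$ and $\ell_a(\phi\alpha,\beta)=(\dbar a\otimes\alpha,T)_\psi$.
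Replacing $\phi\alpha$ by $\alpha$ and writing $T_a=\sum a_jT_j$, we get
\begin{equation}\label{eq:T}
(\dbar^*\alpha,\iota_a\beta)=(\alpha,\,T_a-\iota_a\dbar\beta+B_a\beta)\qquad(\alpha\in\sD^q(M)).
\end{equation}

It remains to identify $T$.
We claim that \eqref{eq:T} holds for every compactly supported $\alpha\in\Dom\dbar^*$.
Write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1\in\Ker\dbar$ and $\alpha_2\in(\Ker\dbar)^\perp\subset\Ker\dbar^*$.
Since $\Dom\dbar$ is dense and contains $\Ker\dbar$, the form $\alpha_2$ is an $L^2$-limit of elements of $\Dom\dbar\cap(\Ker\dbar)^\perp$.
Add $\alpha_1$ to these elements and multiply by a cut-off equal to $1$ near the support of $\alpha$.
This approximates $\alpha$ by elements of $\sD^q(M)$ in the graph norm of $\dbar^*$, and proves the claim.

Let $\sigma$ be an $E^*$-valued test form on $M\cap X^\circ$.
As $h^*$ is locally bounded, $u\mapsto\int u\wedge\sigma$ equals $(u,\alpha)$ for a compactly supported $\alpha\in\Dom\dbar^*$, and $(u,\dbar^*\alpha)=\pm\int u\wedge\dbar\sigma$.
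So \eqref{eq:T} gives the following equality of distributions:
\[
T_a=\dbar\iota_a\beta+\iota_a\dbar\beta-B_a\beta=\sum_ja_j\nabla_{\bar j}\beta .
\]
The second equality is an identity of differential operators, which follows from $\dbar=\sum e_k\nabla_{\bar k}$ in normal coordinates.
Hence $T=\nabla^{0,1}\beta$, and \eqref{eq:muexp} gives \eqref{eq:bochner}.
\end{proof}

\begin{corollary}\label{cor:remove}
If \textup{(L)} holds outside a nowhere dense analytic set $\Sigma\subset X$, then it holds everywhere.
\end{corollary}

\begin{proof}
Proposition \ref{prop:bochner} applies to $X\setminus\Sigma$.
For a coordinate ball $\Omega$, Lemma \ref{lem:exist} gives the optimal estimate on $\Omega\setminus\Sigma$, and the equation extends across $\Sigma\cap X^\circ$.
\end{proof}

\section{From degree one to all degrees}\label{sec:degree}

\subsection{Extension from a Lebesgue point}

The next lemma is a form of the optimal Ohsawa--Takegoshi theorem \cite{Blo13,GZ15}, and we prove it by the method of Berndtsson and Lempert \cite{BL16}.
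Extension theorems for singular Nakano semi-positive bundles also appear in \cite{LXYZ26}.
Our version assumes a lower bound for the metric only near the center, which matters in \S\ref{sec:hodge}.

\begin{lemma}\label{lem:ext}
Let $g$ be a singular Hermitian metric on a torsion-free sheaf on $\B\subset\C^d$, with fiber $F_0$ at $0$.
Let $\cA\subset L^2(\B,g)$ be a closed subspace consisting of holomorphic sections.
Assume the following.
\begin{itemize}
\item[(a)] Near $0$ the sheaf is free, $g$ is integrable and $g^*$ is bounded, and $0$ is a Lebesgue point of $g$.
\item[(b)] The evaluation map $\cA\to F_0$ is surjective.
\item[(c)] Inequality \eqref{eq:H}, with the infimum taken over $\cA$, holds for $u=as$ whenever $s\in\cA$ and $a$ is smooth near $\overline\B$.
\end{itemize}
Then every $v\in F_0$ is $s(0)$ for some $s\in\cA$ with $\av_\B|s|_g^2\leq|v|^2_{g(0)}$.
\end{lemma}

\begin{proof}
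Fix $0\neq\xi\in F_0^*$ and an integer $k\geq1$.
For $\tau\in\mathbb R$ put $\psi_\tau=e^\tau|t|^{2k}$ and
\[
I(\tau):=\min\{\|s\|^2_{\psi_\tau}:s\in\cA,\ \xi(s(0))=1\}.
\]
By (a) and (b), $I$ is finite, positive and continuous.
We show that $\log I$ is concave.

Fix $\tau$, write $\psi=\psi_\tau$, and use the inner product with weight $e^{-\psi}$.
Let $s$ be the minimizer, so that $\xi(s'(0))=(s',s)/I(\tau)$ for all $s'\in\cA$.
Put $c=(\psi s,s)/I(\tau)$ and $a=\psi-c$, and let $s'$ be the projection of $as$ on $\cA$.
Then $(s',s)=(as,s)=0$, so $s+\eps s'$ competes in the definition of $I(\tau+\eps)$.
Since $\psi_{\tau+\eps}-c\eps=\psi+\eps a+\eps^2\psi/2+O(|\eps|^3)$ uniformly, expansion gives
\[
e^{c\eps}I(\tau+\eps)\leq I(\tau)+\frac{\eps^2}2\Big(\|as-s'\|^2-(\psi s,s)-\|s'\|^2\Big)+O(|\eps|^3).
\]
As $\log\psi$ is psh, we have $i\partial\psi\wedge\dbar\psi\leq\psi\,\idd\psi$.
So (c), for the weights $\psi+\eta|t|^2$ with $\eta\searrow0$, gives $\|as-s'\|^2\leq(\psi s,s)$.
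Therefore $\log I(\tau+\eps)\leq\log I(\tau)-c\eps+O(|\eps|^3)$ at every $\tau$, and $\log I$ is concave.

Put $J(\tau)=e^{d\tau/k}I(\tau)$ and $V_k=\int_{\C^d}e^{-|t|^{2k}}d\lambda$.
Since $0$ is a Lebesgue point, $e^{d\tau/k}\|s\|^2_{\psi_\tau}\to V_k|s(0)|^2_{g(0)}$ as $\tau\to+\infty$ for each fixed $s\in\cA$.
By (b), $\limsup_{\tau\to+\infty}J\leq V_k|\xi|^{-2}_{g^*(0)}$.
The mean value inequality on $\B(0,e^{-\tau/2k})$, where $\psi_\tau\leq1$, shows that $\log J$ is bounded below as $\tau\to+\infty$.
Being concave, $\log J$ is non-decreasing.
Hence $I(0)\leq V_k|\xi|^{-2}_{g^*(0)}$.

As $k\to\infty$, we have $V_k\to\Vol(\B)$ and $e^{-|t|^{2k}}\nearrow1$ on $\B$.
A weak limit of the minimizers satisfies $\xi(s(0))=1$ and $\av_\B|s|_g^2\leq|\xi|^{-2}_{g^*(0)}$.
So the compact convex set $\{s(0):s\in\cA,\ \av_\B|s|_g^2\leq1\}$ has support function at least $|\xi|_{g^*(0)}$.
It therefore contains the unit ball of $g(0)$.
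\end{proof}

For the rest of this section, $h$ is weakly Nakano semi-positive and $W$ is as in Definition \ref{def:pos}.
We shrink $W$ to a chart on which $E$ is trivial and $h^*$ is bounded.
Lemma \ref{lem:ext} applies to the space of all holomorphic $L^2$ sections on any coordinate ball $\Omega\Subset W$ centered at a Lebesgue point of $h$.

\begin{lemma}[{cf.\ \cite{GZ15,HPS18}}]\label{lem:griffiths}
The metric $h$ agrees almost everywhere with a unique Griffiths semi-positive metric.
\end{lemma}

\begin{proof}
Let $\xi$ be a holomorphic section of $E^*$ on an open subset of $W$, and let $\Omega$ be a small complex ellipsoid centered at a Lebesgue point $y$ of $h$.
Choose a unit vector $v\in E_y$ with $\xi(v)=|\xi(y)|_{h^*}$, and extend it to $s$ by Lemma \ref{lem:ext}.
Then
\[
|\xi(y)|^2_{h^*}=|\av_\Omega\xi(s)|^2\leq\av_\Omega|\xi|_{h^*}^2 .
\]
The mollifications of $|\xi|^2_{h^*}$ satisfy this inequality at every point, so they are psh by Taylor's formula.
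Locally bounded psh functions extend across analytic sets.
Hence, for every local holomorphic section $\xi$ on $X^\circ$, the function $|\xi|^2_{h^*}$ agrees almost everywhere with a psh function, namely the limit of its means over shrinking balls.

By polarization, $\widetilde h^*(y):=\lim_{\delta\to0}\av_{\B(y,\delta)}h^*$ exists everywhere.
As $h^*$ is bounded and $\xi$ is continuous, the psh function above is $|\xi|^2_{\widetilde h^*}$.
Replacing $\xi$ by $e^p\xi$ for all polynomials $p$ shows that its logarithm is psh.
Uniqueness holds because psh functions that agree almost everywhere are equal.
\end{proof}

We may thus assume that $h$ is Griffiths semi-positive.
Put $\varphi=\log\det h^*$.

\subsection{A Muckenhoupt-type bound}

The following lemma says that $h$ is a matrix $A_1$-weight near a generic point.

\begin{lemma}\label{lem:A1}
Let $\B(x,4R)\Subset W$ and $\nu(\varphi,x)<1$.
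There are $\rho\in(0,R/2)$ and $\delta_0,C>0$ such that
\[
\av_{\B(y,\delta)}h\leq C\,h(y)
\]
for almost every $y\in\B(x,\rho)$ and all $\delta\leq\delta_0$.
\end{lemma}

\begin{proof}
For $\xi\in(\C^r)^*$ put $|\xi|_{y,\delta}:=\sup_{\B(y,\delta)}|\xi|_{h^*}$.
We have $C^{-1}e^\varphi|\xi|^2\leq|\xi|^2_{h^*}\leq C|\xi|^2$, and $\sup_{\B(x,\rho)}\varphi=(\nu(\varphi,x)+o(1))\log\rho$ as $\rho\to0$.
So we can fix a small $\rho$ such that
\[
|\xi|_{y,2\rho}\geq|\xi|_{x,\rho}\geq(2\rho/R)^{1/2}|\xi|_{y,R}
\]
for all $\xi$ and all $y\in\B(x,\rho)$.
Since $\log|\xi|_{y,\delta}$ is convex in $\log\delta$, it follows that
\begin{equation}\label{eq:doubling}
|\xi|_{y,\eps\delta}\geq\eps^{1/2}|\xi|_{y,\delta}\qquad(0<\eps<1,\ \delta\leq2\rho).
\end{equation}

Fix such $y$ and $\delta$, and let $\|\cdot\|$ be the norm on $\C^r$ dual to $|\cdot|_{y,\delta}$.
Then $\|v\|\leq|v|_{h(z)}$ for $z\in\B(y,\delta)$.
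Let $S$ be the set of holomorphic sections $s$ on $\B(y,\delta)$ with $\av_{\B(y,\delta)}|s|_h^2\leq1$.
Cauchy's estimates for the functions $\xi(s)$ give a constant $C_1=C_1(N)$ with
\begin{equation}\label{eq:cauchy}
\|s(z)-s(y)\|\leq C_1\eps\qquad(s\in S,\ z\in\B(y,\eps\delta),\ \eps\leq1/2).
\end{equation}
Fix $\eps=\eps(N,r)\leq1/2$ so small that $2^{-N-1}\eps^{1/2}-C_1\eps\geq2rC_1\eps$.

Let $|\xi|_{y,\delta}=1$.
The supremum of a psh function on an open ball is its essential supremum.
So by \eqref{eq:doubling} there is a Lebesgue point $y'\in\B(y,\eps\delta)$ of $h$ with $|\xi|_{h^*(y')}\geq\eps^{1/2}/2$.
Lemma \ref{lem:ext} on $\B(y',2\delta)\supset\B(y,\delta)$ gives $s\in S$ with $|\xi(s(y'))|\geq2^{-N-1}\eps^{1/2}$.
By \eqref{eq:cauchy}, $|\xi(s(y))|\geq2rC_1\eps$.
As $\xi$ is arbitrary, the compact convex balanced set $\{s(y):s\in S\}$ contains the $\|\cdot\|$-ball of radius $2rC_1\eps$.

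Choose an Auerbach basis $v_1,\dots,v_r$ for $\|\cdot\|$.
Thus $\|v_i\|=1$, and the coordinates of any $v$ have modulus at most $\|v\|$.
There are $s_i\in(2rC_1\eps)^{-1}S$ with $s_i(y)=v_i$, and $\|s_i-v_i\|\leq1/(2r)$ on $\B(y,\eps\delta)$ by \eqref{eq:cauchy}.
On this ball, the almost everywhere finite function $H(z):=\max_{\|v\|=1}|v|_{h(z)}$ satisfies
\[
H\leq\sum_i|v_i|_h\leq\sum_i|s_i|_h+H/2 .
\]
Hence $\av_{\B(y,\eps\delta)}H^2\leq C(N,r)$, and so $\av_{\B(y,\eps\delta)}|v|_h^2\leq C\|v\|^2\leq C|v|^2_{h(y)}$ for all $v$.
Take $\delta_0=2\eps\rho$.
\end{proof}

\subsection{Approximation by bundles of infinite rank}

\begin{proposition}\label{prop:L}
If $x\in W$ and $\nu(\varphi,x)<1$, then $h$ satisfies \textup{(L)} at $x$.
\end{proposition}

\begin{proof}
Let $R$ and $\rho$ be as in Lemma \ref{lem:A1}.
Put $\Omega_1=\B(x,4R)$, and let $\cA$ be the Hilbert space of holomorphic $L^2(h)$ sections on $\Omega_1$.
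Let $G_k$ be the multiple of $e^{-k|z|^2}$ with total mass one.
The norms
\[
\|s\|_{k,t}^2:=\int_{\Omega_1}|s(z)|_h^2\,G_k(z-t)\,d\lambda(z)
\]
define a metric on the trivial Hilbert bundle $\C^N\times\cA$, which is smooth in $t$ for the operator norm.
We compute its curvature as in \cite{Ber09}.
Let $\pi_t$ be the orthogonal projection on $\cA$ for this weight.
On constant sections, the Chern connection is $D_js=\pi_t\big(k\overline{(z_j-t_j)}s\big)$.
For $s_1,\dots,s_N\in\cA$ put $u=k\sum_j\overline{(z_j-t_j)}s_j$.
Then
\begin{align*}
\sum_{j,l}(\Theta_{j\bar l}s_j,s_l)_{k,t}
&=-\sum_{j,l}\frac{\partial^2(s_j,s_l)_{k,t}}{\partial t_j\partial\bar t_l}+\Big\|\sum_jD_js_j\Big\|_{k,t}^2\\
&=k\sum_j\|s_j\|_{k,t}^2-\|u-\pi_tu\|_{k,t}^2 .
\end{align*}
This is non-negative by \eqref{eq:H} with $\psi=k|z-t|^2$.
So the Hilbert bundle is smooth and Nakano semi-positive.

The classical $L^2$-estimate holds for this bundle.
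Indeed, the Bochner--Kodaira--Nakano identity for smooth compactly supported forms does not depend on the rank.
The formal adjoint of $\dbar$ is a scalar first-order operator plus a locally bounded term of order zero, so Friedrichs' lemma extends the resulting inequality to $\sD^q$.
The proof of Lemma \ref{lem:exist} then applies unchanged.

Now let $\Omega\Subset\B(x,\rho)$, $\omega$ and $\psi$ be as in (L).
Let $v$ be a closed $L^2$ form of type $(N,q)$ on $\Omega$, and put $I=\int_\Omega\lara{B_\psi^{-1}v}{v}e^{-\psi}dV_\omega$.
The constant sections give an inclusion $\C^r\subset\cA$, through which $v$ becomes a closed $\cA$-valued form.
The metric induced on $\C^r$ is $h_k:=(\mathbf1_{\Omega_1}h)*G_k$, and $h_k\to h$ almost everywhere.

The means of $\mathbf1_{\Omega_1}h$ over all balls centered at $y\in\B(x,\rho)$ are at most $Ch(y)$.
For small balls this is Lemma \ref{lem:A1}.
For the others it holds because $h$ is integrable and bounded below.
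Since $G_k$ is an average of normalized indicator functions of balls, $h_k\leq Ch$ on $\Omega$.
By dominated convergence, the integral $I_k$ obtained from $I$ by replacing $h$ with $h_k$ tends to $I$.
There is an $\cA$-valued form $U_k$ on $\Omega$ with
\[
\dbar U_k=v,\qquad\int_\Omega\|U_k(t)\|_{k,t}^2\,e^{-\psi}dV_\omega\leq I_k .
\]

Evaluation at $t$ is a bounded operator $\mathrm{ev}_t:\cA\to\C^r$.
It depends holomorphically on $t$ and is the identity on constants.
So $u_k(t):=\mathrm{ev}_tU_k(t)$ solves $\dbar u_k=v$.
Identify $h^*$ with the matrix $h^{-1}$, and put
\[
b_k(t):=\Big(\int_{\B(0,R)}G_k\,d\lambda\Big)^{-2}\int_{\B(t,R)}h^{-1}(z)\,G_k(z-t)\,d\lambda(z).
\]
The mean value property of $\xi(s)$ and the Cauchy--Schwarz inequality give $|\xi(s(t))|\leq|\xi|_{b_k(t)}\|s\|_{k,t}$ for $\xi\in(\C^r)^*$.
Hence $w_k:=b_k^{-1/2}u_k$ has squared norm at most $I_k$ in the $L^2$-space defined by $\omega$, $e^{-\psi}$ and the Euclidean metric on $\C^r$.
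Let $w$ be a weak limit of a subsequence.
The matrices $b_k$ are uniformly bounded and tend to $h^{-1}$ almost everywhere.
So $u_k=b_k^{1/2}w_k$ tends weakly to $u:=h^{-1/2}w$.
Then $\dbar u=v$ and $\|u\|_\psi^2\leq I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume (1).
Lemma \ref{lem:griffiths} gives the last assertion.
By Proposition \ref{prop:L} and Siu's theorem, (L) holds outside a nowhere dense analytic subset of $X^\circ$.
Corollary \ref{cor:remove}, applied first to $X^\circ$ and then to $X$, shows that (L) holds everywhere.
Proposition \ref{prop:bochner} gives (3).
Lemma \ref{lem:exist}, applied to $he^{-\psi}$ and $\theta=\idd\psi$, shows that (3) implies (4).
Stein manifolds carry complete K\"ahler metrics, so (4) implies (2).
Finally, (2) implies (1) by the comment after Definition \ref{def:pos}.
\end{proof}

\section{Harmonic theory}\label{sec:harmonic}

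From now on we work in setting (II), with $h$ weakly Nakano semi-positive.
Put $\cS=K_X\otimes\cE(h)$.
Let $\sL^q$ be the sheaf of $E$-valued $(N,q)$-forms $u$ such that $u$ and $\dbar u$ are locally square-integrable on $X$, and put $\sL^{-1}=0$.
Its spaces of sections are Fr\'echet spaces.

\subsection{Coherence and closed range}

\begin{lemma}[{cf.\ \cite[Proposition 4.4]{Ina22}}]\label{lem:coh}
The sheaf $\cS$ is coherent, and $(\sL^\bullet,\dbar)$ is a fine resolution of it.
\end{lemma}

\begin{proof}
Exactness follows from Theorem \ref{thm:equiv}(4) on balls.
For coherence we use Nadel's argument.
Let $\xi_1,\dots,\xi_l$ generate $\cE^*$ near the closure of a small ball $\Omega$.
The functions $|\xi_i|_{h^*}$ are psh outside a set of codimension at least two, so they are bounded on $\Omega$.
Thus $s\mapsto(\xi_i(s))$ embeds $\cE(h)$ in $\cO^l$, and $\sum|\xi_i(s)|^2\leq C|s|^2_h$.
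The $L^2$ holomorphic sections on $\Omega$ generate a coherent subsheaf $\mathcal J\subset\cO^l$.

Let $s\in\cE(h)_x$, and let $\chi$ be a cut-off equal to $1$ near $x$.
Solve $\dbar u=\dbar(\chi s)$ with the weights $|z|^2+(N+k)\log(|z-x|^2+\eps)$, and let $\eps\to0$.
This gives $s\in\mathcal J_x+\mathfrak m_x^k\cO_x^l$ for every $k$.
By Krull's theorem, $s\in\mathcal J_x$.
\end{proof}

By Grauert's theorem, $\mathcal G:=R^qf_*\cS$ is coherent.
For a coordinate ball $U\subset Y$, let $Z^q$ be the space of closed forms in $\sL^q(X_U)$.
The Leray spectral sequence and Cartan's Theorem B give $Z^q/\dbar\sL^{q-1}(X_U)=\mathcal G(U)$.

\begin{lemma}[{cf.\ \cite{Pri71,Mat22}}]\label{lem:closed}
The subspace $\dbar\sL^{q-1}(X_U)$ is closed in $Z^q$.
\end{lemma}

\begin{proof}
For $y\in U$ and $k\geq1$, Theorem B shows that the kernel of $Z^q\to\mathcal G_y/\mathfrak m_y^k\mathcal G_y$ is $\dbar\sL^{q-1}(X_U)+\sum_{|I|=k}(t-y)^IZ^q$.
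This subspace has finite codimension and is a continuous linear image of a Fr\'echet space.
By the open mapping theorem it is closed.
By Krull's theorem, the intersection of these kernels is $\dbar\sL^{q-1}(X_U)$.
\end{proof}

\subsection{Harmonic representatives}

For $U\subset Y$ open, let $\sP^q(U)$ be the space of holomorphic $E$-valued $(N-q)$-forms $\gamma$ on $X_U\cap X^\circ$ that are locally square-integrable on $X_U$ and satisfy the following conditions:
\begin{itemize}
\item[(P1)] $dt_j\wedge\gamma=0$ for all local coordinates $t_j$ on $U$;
\item[(P2)] $\int\dbar\beta\wedge h\overline\gamma=0$ for all compactly supported $\beta\in\sL^{q-1}(X_U)$.
\end{itemize}
By (P1) we have $\dbar\chi\wedge\overline\gamma=0$ for functions $\chi$ on $U$.
Applying (P2) to $\chi\beta$ therefore gives
\begin{equation}\label{eq:orth}
\int\chi\,\dbar\beta\wedge h\overline\gamma=0\qquad\big(\chi\in C_c^\infty(U),\ \beta\in\sL^{q-1}(X_U)\big).
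\end{equation}
Both conditions are local, so $\sP^q$ is a sheaf of $\cO_Y$-modules.
It is torsion-free, because $f$ is a submersion on a dense open set.
Also by (P1), the form $\omega_f^{[q]}\wedge\gamma$ does not change when the pullback of a $(1,1)$-form is added to $\omega_f$.
Locally over $Y$ we may therefore replace $\omega_f$ by a K\"ahler form $\omega$.

\begin{theorem}[{cf.\ \cite{Tak95,SZ21,QZ26}}]\label{thm:harmonic}
The map $\gamma\mapsto[\omega_f^{[q]}\wedge\gamma]$ is an isomorphism $\sP^q\to R^qf_*\cS$.
In particular, $R^qf_*\cS$ is torsion-free.
\end{theorem}

\begin{proof}
If $\omega^{[q]}\wedge\gamma=\dbar\beta$ on $X_U$, then \eqref{eq:star} and \eqref{eq:orth} give $\int\chi|\gamma|^2dV_\omega=0$ for all $\chi\in C_c^\infty(U)$.
So the map is injective.

A germ of $R^qf_*\cS$ is represented by a closed form $v$ that is square-integrable on $X_U$, for a small coordinate ball $U$.
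Let $\widehat\omega$ be a complete K\"ahler form on $U$.
Since $f$ is proper, $\omega'=\omega+f^*\widehat\omega$ is complete on $X_U$.
As $\omega'\geq\omega$, the form $v$ is square-integrable for $\omega'$.
Put $\psi=|t|^2$.
In $L^2(\omega',he^{-\psi})$, let $u$ be the projection of $v$ on the orthogonal complement of the image of $\dbar$.
Then $\dbar u=0$ and $\dbar^*_\psi u=0$.
By Lemma \ref{lem:closed}, $u$ and $v$ have the same class.

Apply \eqref{eq:bochner} to $\chi_ku$, where the cut-offs $\chi_k$ exhaust $X_U$ and $\sup|d\chi_k|_{\omega'}\to0$.
In the limit we obtain
\[
\nabla^{0,1}u=0,\qquad\sum_j|\iota_{t_j}u|^2=\lara{B_\psi u}{u}=0 .
\]
Write $u=\omega'^{[q]}\wedge\gamma$.
By \eqref{eq:star}, $\gamma$ is holomorphic and satisfies (P1).
For compactly supported $\beta\in\sL^{q-1}(X_U)$, we have
\[
0=(\dbar(e^\psi\beta),u)_\psi=c_{N-q}\int(\dbar\beta+\dbar\psi\wedge\beta)\wedge h\overline\gamma=c_{N-q}\int\dbar\beta\wedge h\overline\gamma .
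\]
Thus $\gamma\in\sP^q(U)$ and $u=\omega_f^{[q]}\wedge\gamma$.
\end{proof}

\section{The Hodge metric and its positivity}\label{sec:hodge}

\subsection{Definition of the Hodge metric}

Let $\cF=R^qf_*(K_{X/Y}\otimes\cE(h))$, with locally free locus $Y^\circ$.
By Theorem \ref{thm:harmonic}, $K_Y\otimes\cF\cong\sP^q$.
Given coordinates $t$ and a section $s$ of $\cF$, let $\gamma_s$ be the section of $\sP^q$ corresponding to $dt\otimes s$.

\begin{definition}[{cf.\ \cite{MT08,Wat26,QZZ26}}]
The \emph{Hodge metric} $g$ on $\cF$ is defined by
\[
g(s,s')\,d\lambda(t)=f_*\big(c_{N-q}\,\omega_f^{[q]}\wedge\gamma_s\wedge h\overline{\gamma_{s'}}\big)=f_*\big(\lara{\gamma_s}{\gamma_{s'}}\,dV_\omega\big).
\]
\end{definition}

The right-hand side is a locally finite measure.
It is absolutely continuous, since the critical locus of $f$ has measure zero.
It is sesquilinear over $\cO_Y$, so $g$ is a measurable semi-positive Hermitian form, independent of the coordinates.
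Every section of $\cF$ is locally square-integrable.
Near a regular point, (P1) means that $\gamma_s=\sigma_s\wedge dt$, and $|s|^2_g$ is the usual fiber integral of $|\sigma_s|^2$.
By \eqref{eq:orth}, $g$ depends only on the Dolbeault class of $\omega_f$.

\begin{lemma}\label{lem:g}
The Hodge metric has the following properties.
\begin{itemize}
\item[(1)] For a coordinate ball $U$, the space $\cA(U)$ of square-integrable sections in $\cF(U)$ is complete.
If $\cF$ is free on $U$ and $K\subset U$ is compact, then $\sup_K|s|^2\leq C_K\int_U|s|_g^2\,d\lambda$, where $|s|$ is the Euclidean norm in a fixed frame.
\item[(2)] On an open subset of $Y^\circ$ of full measure, $g$ is locally bounded below by smooth metrics.
\item[(3)] $\cF(g)=\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The conditions defining $\sP^q(U)$ are closed under $L^2_{\mathrm{loc}}$ convergence.
So $\cA(U)$ is complete, and $\cF(U)$ is a Fr\'echet space for the seminorms $(\int_K|s|_g^2)^{1/2}$.
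If $\cF$ is free on $U$, this topology is coarser than that of locally uniform convergence, since $g\in L^1_{\mathrm{loc}}$.
The two topologies agree by the open mapping theorem.

(2) Almost every $y_0\in Y^\circ$ is a regular value such that $X^\circ$ meets every component of $f^{-1}(y_0)$.
Take a small ball $U$ around such a point, with a frame $s_1,\dots,s_l$ of $\cF$.
For each component of $f^{-1}(y_0)$, take a chart $D_i\times U\Subset X^\circ$ that meets it and in which $f$ is the projection.
By Ehresmann's theorem, for every ball $U'\subset U$, each component of $X_{U'}$ meets some $D_i\times U'$.

Let $K_y$ be the space of $c\in\C^l$ such that $\sum c_j\gamma_{s_j}$ vanishes at all points of $\bigcup_iD_i\times\{y\}$.
It is the common kernel of a family of linear forms that depend holomorphically on $y$.
So the $K_y$ form a holomorphic subbundle outside a nowhere dense analytic subset of $U$.
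By the identity theorem, a section $c(y)$ of this subbundle over a ball $U'$ satisfies $\sum c_j\gamma_{s_j}=0$ on $X_{U'}\cap X^\circ$.
Since $(s_j)$ is a frame, $c=0$.
Thus $K_y=0$ outside that analytic set.

Now integrate $|\sum c_j\gamma_{s_j}|^2$ only over $\bigcup_iD_i\times\{y\}$, with $h$ replaced by a smaller smooth metric.
This gives a continuous lower bound for $g$, which is positive definite wherever $K_y=0$.

(3) Let $s\in\cF(U\cap Y^\circ)$ be locally square-integrable on $U$.
Then $\gamma_s$ is locally square-integrable on $X_U$, so it extends holomorphically to $X_U\cap X^\circ$.
The closed form $\omega_f^{[q]}\wedge\gamma_s\in\sL^q(X_U)$ defines a section of $R^qf_*\cS$ over $U$ that extends $dt\otimes s$.
\end{proof}

\subsection{The estimate in degree one}

\begin{lemma}\label{lem:HonY}
Let $U\subset Y$ be a coordinate ball, and let $\psi$ be smooth and strictly psh near $\overline U$.
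Let $u=\sum a_is_i$ be a finite sum with $a_i\in C^\infty(U)$ and $s_i\in\cF(U)$, such that $u,\dbar u\in L^2(g)$.
Then there is $s\in\cA(U)$ with
\[
\int_U|u-s|_g^2e^{-\psi}d\lambda\leq I:=\int_U|\dbar u|^2_{g,\idd\psi}\,e^{-\psi}d\lambda .
\]
\end{lemma}

\begin{proof}
Put $\gamma=\sum_ia_i\gamma_{s_i}$ and $\gamma^j=\sum_i(\partial a_i/\partial\bar t_j)\gamma_{s_i}$.
The form
\[
v:=\dbar(\omega^{[q]}\wedge\gamma)=\sum_jd\bar t_j\wedge\omega^{[q]}\wedge\gamma^j
\]
is closed and square-integrable on $X_U$.
For any $(N,q+1)$-form $\alpha$,
\[
\lara{v}{\alpha}=\sum_j\lara{\omega^{[q]}\wedge\gamma^j}{\iota_{t_j}\alpha},\qquad\lara{B_\psi\alpha}{\alpha}=\sum_{j,k}\psi_{j\bar k}\lara{\iota_{t_j}\alpha}{\iota_{t_k}\alpha}.
\]
Choose coordinates $t$ with $\psi_{j\bar k}=\delta_{jk}$ at a given point of $U$.
Over that point, the Cauchy--Schwarz inequality gives $\lara{B_\psi^{-1}v}{v}\leq\sum_j|\gamma^j|^2$.
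By the definition of $g$, it follows that $\int\lara{B_\psi^{-1}v}{v}e^{-\psi}dV_\omega\leq I$.

Since $X_U$ carries a complete K\"ahler metric, Theorem \ref{thm:equiv}(4) gives $w$ with $\dbar w=v$ and $\|w\|^2_\psi\leq I$.
The form $\omega^{[q]}\wedge\gamma-w$ is closed.
By Theorem \ref{thm:harmonic}, it equals $\omega^{[q]}\wedge\gamma_s+\dbar\beta$ for some $s\in\cF(U)$ and $\beta\in\sL^{q-1}(X_U)$.
Put $\gamma'=\gamma-\gamma_s$.
This is a combination of sections of $\sP^q$ with coefficients in $C^\infty(U)$.
For $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, identity \eqref{eq:orth} therefore gives
\[
\int\chi|\gamma'|^2e^{-\psi}dV_\omega=\int\chi\lara{w}{\omega^{[q]}\wedge\gamma'}e^{-\psi}dV_\omega\leq I^{1/2}\Big(\int\chi|\gamma'|^2e^{-\psi}dV_\omega\Big)^{1/2}.
\]
Letting $\chi\nearrow1$ proves the lemma.
\end{proof}

\subsection{Proof of the Main Theorem}

Torsion-freeness is Theorem \ref{thm:harmonic}, and $\cF(g)=\cF$ is Lemma \ref{lem:g}(3).
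We may assume that $m\geq1$ and $\cF\neq0$.

Call $y$ \emph{good} if it is a Lebesgue point of $g$ in the open set of Lemma \ref{lem:g}(2).
Almost every point is good.
Let $U$ be any coordinate ball centered at a good point $y$.
Then Lemma \ref{lem:ext} applies to $\cA(U)$.
Indeed, (b) follows from Cartan's Theorem A near $\overline U$, and (c) is Lemma \ref{lem:HonY}.
So every vector $v$ in the fiber at $y$ has an extension $s\in\cF(U)$ with
\begin{equation}\label{eq:good}
s(y)=v,\qquad\av_U|s|_g^2\leq|v|^2_{g(y)} .
\end{equation}

Let $y_0\in Y^\circ$, and choose a frame of $\cF$ near $\overline{\B(y_0,4\delta)}\subset Y^\circ$.
For a good point $y\in\B(y_0,\delta)$, apply \eqref{eq:good} to $U=\B(y,3\delta)\supset\B(y_0,2\delta)$.
Lemma \ref{lem:g}(1) gives
\[
|v|^2\leq C\int_{\B(y_0,2\delta)}|s|_g^2\,d\lambda\leq C'|v|^2_{g(y)},
\]
with $C'$ independent of $y$ and $v$.
Hence $g^*$ is locally essentially bounded on $Y^\circ$, and $g$ is admissible.
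By Lemma \ref{lem:HonY}, $g$ is weakly Nakano semi-positive.
Theorem \ref{thm:equiv}, applied to $(\cF,g)$ on $Y$, now gives the first assertion and the existence and uniqueness of $\widetilde g$.

It remains to prove the minimal extension property.
Let $\B\hookrightarrow Y$ be an embedding with $0\in Y^\circ$, and let $\xi$ be a holomorphic section of $\cF^*$ near $0$.
Since $|\xi|_{\widetilde g^*}$ is psh, there are good points $0\neq y_k\to0$ with $\widetilde g(y_k)=g(y_k)$ and $|\xi(y_k)|_{\widetilde g^*}\to|\xi(0)|_{\widetilde g^*}$.
By \eqref{eq:good}, there are sections $s_k$ on $U_k=\B(y_k,1-2|y_k|)$ with
\[
\av_{U_k}|s_k|^2_g\leq1,\qquad\xi(s_k(y_k))=|\xi(y_k)|_{\widetilde g^*} .
\]
By Lemma \ref{lem:g}(1), a subsequence converges weakly in $\cA(\B(0,\rho))$ for each $\rho<1$, and uniformly near $0$.
The limit $s\in\cF(\B)$ satisfies $\av_\B|s|_g^2\leq1$ and $\xi(s(0))=|\xi(0)|_{\widetilde g^*}$.
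Thus the compact convex set $\{s(0):s\in\cF(\B),\ \av_\B|s|_g^2\leq1\}$ has support function at least $|\cdot|_{\widetilde g^*(0)}$.
It therefore contains every $v$ with $|v|_{\widetilde g(0)}\leq1$.
This completes the proof.
\qed

\subsection{Further consequences}

For pseudo-effective line bundles, statements of the following kind are found in \cite{DPS01,QZ26,IMW24}.
For metrics that are smooth on a Zariski open set, see \cite{Tak95,SZ21}.

\begin{corollary}\label{cor:package}
In the situation of the Main Theorem, put $\cS=K_X\otimes\cE(h)$.
\begin{itemize}
\item[(1)] We have $R^qf_*\cS=0$ for $q>N-m$, and $Rf_*\cS\simeq\bigoplus_qR^qf_*\cS[-q]$ in the derived category of $\cO_Y$-modules.
\item[(2)] If $(X,\omega)$ is compact K\"ahler, then
\[
\omega^q\wedge\bullet:H^0(X,\Omega_X^{N-q}\otimes\cE(h))\longrightarrow H^q(X,K_X\otimes\cE(h))
\]
is surjective for every $q$.
\item[(3)] Let $(Y,\omega_Y)$ be a weakly pseudoconvex K\"ahler manifold.
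Suppose that $he^{f^*\psi}$ is weakly Nakano semi-positive for every local potential $\psi$ of $\omega_Y$.
Then $H^p(Y,R^qf_*\cS)=0$ for all $p>0$ and $q\geq0$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (P1) forces $\sP^q=0$ if $N-q<m$.
By Theorem \ref{thm:harmonic}, the map $\bigoplus_q\sP^q[-q]\to f_*\sL^\bullet$ is a quasi-isomorphism.
This proves (1).
Assertion (2) is Theorem \ref{thm:harmonic} when $Y$ is a point.

For (3), note that by \eqref{eq:orth} the metrics $h$ and $he^{f^*\psi}$ define the same sheaf $\sP^q$.
So the Hodge metric of $he^{f^*\psi}$ is $ge^\psi$, and it is Nakano semi-positive by the Main Theorem.
Let $\Phi$ be a smooth psh exhaustion of $Y$, and put $g'=ge^{-\Phi}$.
Then $g'e^\psi$ is also Nakano semi-positive.
Fix any K\"ahler form on $Y$, and indicate the bundle metric by a subscript.
For $\phi\geq0$ supported in the domain of $\psi$, formula \eqref{eq:muexp}, linearity and Lemma \ref{lem:mupos} give
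\[
\mu_{g'}(\alpha,\alpha;\phi)=\mu_{g'e^\psi}(\alpha,\alpha;\phi e^{-\psi})+(\phi B_{\omega_Y}\alpha,\alpha)_{g'}\geq(\phi B_{\omega_Y}\alpha,\alpha)_{g'} .
\]
Summing over a partition of unity gives the hypothesis of Lemma \ref{lem:exist} for $g'$, with $M=Y$ and $\theta=\omega_Y$.
Here $Y$ carries a complete K\"ahler metric, being weakly pseudoconvex and K\"ahler.
Any closed locally square-integrable $(m,p)$-form lies in $L^2(\omega_Y,g')$ for a suitable $\Phi$, so it is exact.
By Lemma \ref{lem:coh}, these forms compute the cohomology of $K_Y\otimes\cF(g)=R^qf_*\cS$.
\end{proof}

\end{document}
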